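\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ADR}{\mathrm{ADR}}

\begin{document}

\title{Uniformly valid two-sample tests for relevant differences\\ in eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies tests of whether the eigenfunctions of two functional time series differ by more than a given threshold. The self-normalized test of Aue, Dette and Rice is justified for a fixed distribution with separated eigenvalues, a positive threshold and a positive long-run variance. We construct a test with pivotal critical values that needs none of these conditions. Its level holds uniformly over all thresholds, zero included, and over all series obeying a bound on weak dependence and on moments of some order $p>4$. It attains the minimax separation rate in both sample sizes and both eigengaps. Where the earlier theory applies, one version is asymptotically equivalent to the earlier test, and a second version has strictly larger local power. For $p=4$, uniform validity and these first-order properties are shown to be incompatible. The main tool is an exact inequality for self-normalized quadratic functions of Brownian motion in a Hilbert space.
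\end{abstract}

\section{Introduction}

This paper is concerned with the comparison of principal components of two functional time series. Let $D$ be the squared $L^2$-distance between the $j$th eigenfunctions of their covariance operators. Aue, Dette and Rice \cite{ADR}, abbreviated ADR below, test the relevant hypothesis $D\le\Delta$ by self-normalization \cite{Shao,DKV}. They prove consistency and asymptotic level $\alpha$ at each fixed distribution. Besides weak dependence, they assume that $\Delta>0$, that the leading eigenvalues are distinct, that a long-run variance $\zeta^2$ is positive whenever $D>0$, and that the samples are independent and of comparable sizes.

The method has since been carried to change points in eigensystems \cite{DK}, to eigenprojectors of spectral density operators of dependent series \cite{vDD}, and to means of discretely observed curves \cite{CH}. These results again concern positive thresholds and non-degenerate first-order limits. The classical hypothesis $D=0$ has been treated by different statistics \cite{ZS,SF}, and sample splitting gives pivotal tests of point hypotheses on infinite-dimensional parameters \cite{KR,ZS26}. Closest in aim to the present work are Paindaveine, Remy and Verdebout \cite{PRV}, who test a specified principal direction in one iid multivariate sample under a vanishing eigengap, and Bei and Navjeevan \cite{BN}, who give uniformly valid intervals for smooth transformations near points where the gradient vanishes. In our problem the gradient can vanish, the transformation is not smooth at multiple eigenvalues, and the long-run covariance is an unknown operator of possibly infinite rank. We know of no earlier test that is valid in all these situations.

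The results below go beyond ADR in two respects. First, the level is uniform, and only their weak dependence condition is retained, with a uniform constant. This requires a new test: over the same class, the size of the ADR test tends to one. Second, uniformity costs neither rate nor first-order power. The new test is minimax rate optimal. At regular distributions it matches the ADR test or, with another normalizer, the more powerful test that knows $\zeta$.

The obstacle to having both properties is that the first-order test already uses up the whole level $\alpha$. A union bound therefore leaves no room for the second-order remainder, while a diverging safety factor would spoil the rate. Proposition \ref{gauss} shows that a fixed multiple of a quadratic normalizer absorbs the remainder at no cost in probability.

Section \ref{sec2} defines the test and establishes its properties. Section \ref{sec3} contains the lower bounds, Section \ref{sec4} concludes, and the longer proofs are collected in Section \ref{sec5}.

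\section{Comparing two eigenfunctions}\label{sec2}

We observe $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ in $L^2([0,1])$. The letter $Z$ stands for $X$ or $Y$, with $n_X=m$ and $n_Y=n$, and all limits are taken as $N=\min(m,n)\to\infty$. Write $(f\otimes g)h=\ip{g}{h}f$, let $\|\cdot\|_2$ and $\|\cdot\|_\infty$ be the Hilbert--Schmidt and operator norms, and put $\|\xi\|_{L^p}=(\E\|\xi\|^p)^{1/p}$. The covariance operators, their traces and their estimates are
\[
C^Z=\E[Z_0\otimes Z_0],\qquad t_Z=\tr C^Z>0,\qquad \hat C^Z=\frac1{n_Z}\sum_{i=1}^{n_Z}Z_i\otimes Z_i .
\]
The only assumption is $L^p$-$m$-approximability \cite{HK}.

\begin{assumption}\label{ass}
Each series is centered and has the form $Z_i=g_Z(\epsilon^Z_i,\epsilon^Z_{i-1},\dots)$ with iid innovations. If $Z_{i,k}$ is obtained by replacing $\epsilon^Z_{i-k},\epsilon^Z_{i-k-1},\dots$ with independent copies, then
\[
\|Z_0\|_{L^p}+\sum_{k\ge1}\|Z_0-Z_{0,k}\|_{L^p}\le M t_Z^{1/2}.
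\]
Either the two innovation sequences are independent, or they are identical and $m=n$.
\end{assumption}

Let $\cP(p,M)$ be the class of these laws. The second option covers dependent, paired samples. Every law considered by ADR lies in such a class with $p>4$.

Fix $j\ge1$. Let $\tau_1^Z\ge\tau_2^Z\ge\cdots$ be the eigenvalues of $C^Z$, put $\tau^Z_0=\infty$, and let
\[
\gamma_Z=\min(\tau^Z_{j-1}-\tau^Z_j,\ \tau^Z_j-\tau^Z_{j+1})
\]
be the eigengap. Let $v^Z$ be a unit eigenfunction for $\tau_j^Z$, with signs chosen so that $\ip{v^X}{v^Y}=\cos\vartheta$ for some $\vartheta\in[0,\pi/2]$. If $\gamma_Z=0$, any choice of $v^Z$ is allowed. The hypotheses are
\begin{equation}\label{hyp}
H_0\colon D\le\Delta\quad\text{versus}\quad H_1\colon D>\Delta,\qquad D=\|v^X-v^Y\|^2=4\sin^2(\vartheta/2),
\end{equation}
where $\Delta\in[0,2)$. We also use
\[
F=\sin^2\vartheta=\psi(D),\qquad w=\sin\vartheta\cos\vartheta,\qquad r^2=\frac{t_X^2}{m\gamma_X^2}+\frac{t_Y^2}{n\gamma_Y^2},
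\]
where $\psi(y)=y-y^2/4$ maps $[0,2]$ increasingly onto $[0,1]$, and $r=\infty$ if a gap vanishes.

\subsection{Testing for relevant differences, uniformly in the model}

For pairs $A=(A^X,A^Y)$ and $A'$ of self-adjoint Hilbert--Schmidt operators, define an inner product and two dual norms by
\[
\ip{A}{A'}=\sum_Z\tr(A^ZA'^Z),\qquad \|A\|_\gamma^2=\sum_Z\gamma_Z^{-2}\|A^Z\|_2^2,\qquad |A|_\gamma^2=\sum_Z\gamma_Z^{2}\|A^Z\|_2^2 .
\]
If $\gamma_Z>0$, let $R^Z$ vanish on $v^Z$ and invert $\tau_j^Z-C^Z$ on the orthogonal complement of $v^Z$. The gradient of $F$ is the pair $a$ with
\[
a^X=-\ip{v^X}{v^Y}\big((R^Xv^Y)\otimes v^X+v^X\otimes (R^Xv^Y)\big),
\]
and with $a^Y$ obtained by exchanging $X$ and $Y$. A hat on any quantity means that $C=(C^X,C^Y)$ is replaced by $\hat C=(\hat C^X,\hat C^Y)$ in its definition.

The normalizer is specified by a finite measure $\mu$ on intervals $I=(\lambda',\lambda]\subset(0,1]$. Two choices are considered.
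\begin{itemize}
\item[(S)] \emph{Sequential.} The measure $\mu$ is the image of $\lambda^2\nu(d\lambda)$ under $\lambda\mapsto(0,\lambda]$, where $\nu$ is a fixed probability measure on $(0,1]$ with $\nu(\{1\})<1$. This corresponds to ADR.
\item[(B)] \emph{Batches,} in the spirit of \cite{IM}. With $k=\lceil\log N\rceil+1$, the measure $\mu$ gives mass $k/(k-1)$ to each interval $((l-1)/k,l/k]$, $l=1,\dots,k$.
\end{itemize}
Put
\[
b^Z(I)=\frac1{n_Z}\sum_{i:\,i/n_Z\in I}(Z_i\otimes Z_i-\hat C^Z),\quad V(a)^2=\int\ip{a}{b(I)}^2\mu(dI),\quad \rho^2=\int\|b(I)\|_\gamma^2\,\mu(dI).
\]

For a path $f$ on $[0,1]$ and $I=(\lambda',\lambda]$, write $f^\circ(I)=f(\lambda)-f(\lambda')-|I|f(1)$. Let $\B$ be a standard Brownian motion and $\K=(\int\B^\circ(I)^2\mu(dI))^{1/2}$. This variable is almost surely positive and independent of $\B(1)$. With $\Phi$ the standard normal distribution function, the function
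\[
\omega(z)=1-\Phi(z)\quad(z\ge0),\qquad \omega(z)=\tfrac12-z\quad(z<0)
\]
is convex and strictly decreasing. For fixed $\alpha\in(0,1/2)$, define the critical values $q,c>0$ by
\begin{equation}\label{qc}
\E\,\omega(q\K)=\alpha,\qquad \E\,\omega(\sqrt c\,\K-2)=\alpha .
\end{equation}
Then $\sqrt c>q$, and $q$ is the $(1-\alpha)$-quantile of $\B(1)/\K$. In case (B), $(k-1)\K^2\sim\chi^2_{k-1}$, so $q\to u_{1-\alpha}=\Phi^{-1}(1-\alpha)$ and $\sqrt c\to u_{1-\alpha}+2$. In both cases $q$ and $c$ are bounded.

Now set
\begin{equation}\label{h}
\hat h=qV(\hat a)+100\,c\,\hat\rho^2+\frac{\hat r(\hat w+\hat r)}{\log N},
\end{equation}
with $\hat h=\infty$ if an empirical gap vanishes, and define the confidence bounds
\[
L=\psi^{-1}\big(\max(\hat F-\hat h,0)\big),\qquad U=\psi^{-1}\big(\min(\hat F+\hat h,1)\big).
\]
The test rejects $H_0$ if $L>\Delta$. It does not use $p$ or $M$. For comparison, the ADR test rejects if $\hat D-q\hat V_{\ADR}>\Delta$. Here $\hat V_{\ADR}^2=\int\lambda^4(\hat D(\lambda)-\hat D)^2\nu(d\lambda)$, and $\hat D(\lambda)$ is computed from the first $\lfloor n_Z\lambda\rfloor$ observations of each sample.

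\begin{theorem}\label{main}
Let $p>4$ and $\cP=\cP(p,M)$, and use either normalizer.
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{N\to\infty}\sup_{\P\in\cP}\P(L>D)\le\alpha$ \ and \ $\displaystyle\limsup_{N\to\infty}\sup_{\P\in\cP}\P(U<D)\le\alpha$.
\item[(ii)] $\displaystyle\lim_{K\to\infty}\limsup_{N\to\infty}\sup_{\P\in\cP}\P\big(|\sqrt L-\sqrt D|+|\sqrt U-\sqrt D|>Kr\big)=0$.
\item[(iii)] Fix a law in $\cP$ with $\gamma_X,\gamma_Y>0$ and $0<D<2$, and let $\sigma_{m,n}^2=\operatorname{Var}\ip{a}{\hat C}/\psi'(D)^2$. Then
\[
L=\begin{cases}\hat D-q\hat V_{\ADR}+o_\P(N^{-1/2})&\text{in case (S)},\\[2pt] \hat D-u_{1-\alpha}\sigma_{m,n}+o_\P(N^{-1/2})&\text{in case (B)}.\end{cases}
\]
\end{itemize}
\end{theorem}

For the power comparison, recall Theorem 2.2 of \cite{ADR}. Suppose that $0<D<2$ and that the ADR assumptions hold: independent samples in $\cP(p,M)$ with $p>4$, $\tau_1^Z>\dots>\tau^Z_{j+1}>0$, $m/(m+n)\to\theta_0\in(0,1)$, and $\zeta>0$. Here $\zeta^2=4\sigma_X^2/\theta_0+4\sigma_Y^2/(1-\theta_0)$, where $\sigma_X^2$ is the long-run variance of $\ip{X_i}{v^X}\ip{X_i}{R^Xv^Y}$ and $\sigma_Y^2$ is defined symmetrically. Then, with $\K$ as in case (S),
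\begin{equation}\label{adr}
\sqrt{m+n}\,(\hat D-D,\hat V_{\ADR})\stackrel{\mathcal D}{\longrightarrow}\zeta\,(\B(1),\K).
\end{equation}

\begin{corollary}\label{cor}
The test $L>\Delta$ has asymptotic level $\alpha$, uniformly over $\cP$ and $\Delta\in[0,2)$. Its power tends to one uniformly over alternatives with $(\sqrt D-\sqrt\Delta)/r\to\infty$. In the setting of \eqref{adr} with $\Delta=D-y/\sqrt{m+n}$, its rejection probability tends to
\[
\P(\B(1)+y/\zeta>q\K)\ \text{ in case (S)},\qquad \Phi(y/\zeta-u_{1-\alpha})\ \text{ in case (B)}.
\]
The first limit is that of the ADR test. The second is strictly larger for every $y>0$.
\end{corollary}

\begin{proof}
The first two claims follow from (i) and (ii). Since $\ip{a^X}{X_i\otimes X_i}/\psi'(D)=-2\ip{X_i}{v^X}\ip{X_i}{R^Xv^Y}$, we have $(m+n)\sigma^2_{m,n}\to\zeta^2$. The limits now follow from (iii) and \eqref{adr}. Both are powers of level $\alpha$ tests of $y=0$ based on $(\B(1)+y/\zeta,\K)$. The second test is the almost surely unique Neyman--Pearson test, and the first differs from it.
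\end{proof}

\begin{rem}
(1) The second term in \eqref{h} accounts for curvature and for small gaps. The third absorbs the error of the Gaussian approximation when long-run variances degenerate.

(2) Case (B) attains the power of the test with known $\zeta$, which Remark 2.1 of \cite{ADR} describes but sets aside as intractable. By (i), the bound $U$ likewise gives a uniformly valid equivalence test of $D\ge\Delta$.

(3) The constant $100$ results from crude perturbation bounds and has not been optimized. In moderate samples it will make the procedure very conservative. The claims of this paper are asymptotic, and no simulations are reported.
\end{rem}

\subsection{Justification of the uniform level}

Part (i) rests on three propositions, proved in Section \ref{sec5} together with parts (ii) and (iii). Throughout, $\lesssim$ hides constants depending only on $p,M,\alpha$ and $\nu$. The first proposition is the key step. Without the two quadratic terms it would merely restate the definition of $q$.

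\begin{proposition}\label{gauss}
Let $B$ be a Brownian motion in a separable Hilbert space, with any trace class covariance, and let $u$ be any vector. Then
\[
\P\Big(\ip{u}{B(1)}+\|B(1)\|^2>q\Big(\int\ip{u}{B^\circ}^2d\mu\Big)^{1/2}+c\int\|B^\circ\|^2d\mu\Big)\le\alpha .
\]
\end{proposition}

The second transfers this inequality to the data.

\begin{proposition}\label{transfer}
Let $p>4$ and $\varepsilon=(\log N)^{-2}$. Let $\gamma_X,\gamma_Y$ be arbitrary positive numbers, and use them to define $r$, $\rho$ and the two norms. Let $a$ and $A$ be nonrandom pairs with $\|A^Z-C^Z\|_2\le t_Z/n_Z$, and put $E=\hat C-A$. Then, uniformly over these choices and over $\cP(p,M)$,
\[
\P\big(\ip{a}{E}+20\|E\|_\gamma^2>qV(a)+20c\rho^2+\varepsilon r(|a|_\gamma+r)\big)\le\alpha+o(1).
\]
\end{proposition}

The third collects perturbation bounds. It matters that they hold for perturbations of any size.

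\begin{proposition}\label{pert}
Let $A,A'$ be pairs of nonnegative Hilbert--Schmidt operators. Compute $\gamma_Z,\vartheta,F,w,a$ from $A$, and their primed versions from $A'$. Assume $\gamma_X,\gamma_Y>0$ and put $x=\|A'-A\|_\gamma$. Then
\begin{itemize}
\item[(a)] $|\gamma_Z'-\gamma_Z|\le2x\gamma_Z$, \ $|w'-w|\le|\vartheta'-\vartheta|\le5x$, \ and \ $|a|_\gamma\le2w$;
\item[(b)] $|F'-F-\ip{a}{A'-A}|\le14x^2$;
\item[(c)] $|a'-a|_{\gamma'}\le20x$, provided $\gamma'_X,\gamma'_Y>0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $v_1^Z,\dots,v_j^Z=v^Z$ be orthonormal eigenfunctions for $\tau^Z_1,\dots,\tau^Z_j$. Set
\[
A^Z=C^Z+\eta\sum_{k<j}v_k^Z\otimes v_k^Z+\eta\sum_{k\le j}v_k^Z\otimes v_k^Z,
\]
with $\eta>0$ so small that $\|A^Z-C^Z\|_2\le t_Z/n_Z$. The pair $A$ has positive gaps and the same $F$ and $w$ as $C$. In this proof $\gamma_Z$ and $a$ are computed from $A$. Put $E=\hat C-A$ and $x=\|E\|_\gamma$.

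Fix a sign $\pm$. By Proposition \ref{transfer} applied to $\pm a$, and by Lemma \ref{mom} below, with probability at least $1-\alpha-o(1)$ uniformly over $\cP$ we have $\hat t_Z\ge t_Z/2$ for both $Z$ and
\begin{equation}\label{good}
\pm\ip{a}{E}+20x^2\le qV(a)+20c\rho^2+2\varepsilon r(w+r).
\end{equation}
We show that $\pm(\hat F-F)\le\hat h$ on this event once $N$ is large, which proves (i). As $|\hat F-F|\le1$, we may assume $\hat h<1$. Then the empirical gaps are positive, $c\hat\rho^2<1/100$ and $\hat r^2<\log N$.

Proposition \ref{pert}(a) gives $\rho\le(1+2x)\hat\rho$. Hence
\[
20c\rho^2\le40c\hat\rho^2+160c\hat\rho^2x^2\le40c\hat\rho^2+1.6x^2 .
\]
Proposition \ref{pert}(c) and $q^2<c$ give
\[
qV(a)\le qV(\hat a)+20qx\hat\rho\le qV(\hat a)+50c\hat\rho^2+2x^2 .
\]
Next, $r\le2(1+2x)\hat r$, $w\le\hat w+5x$ and $\hat w\le1$, so that
\[
r(w+r)\lesssim\hat r(\hat w+\hat r)+x^2(1+\hat r^2).
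\]
Since $\varepsilon=(\log N)^{-2}$ and $\hat r^2<\log N$, the last term of \eqref{good} is at most $\hat r(\hat w+\hat r)/\log N+x^2$ for all $N$ beyond a constant. Inserting the three bounds in \eqref{good} and using Proposition \ref{pert}(b),
\[
\pm(\hat F-F)\le\pm\ip{a}{E}+14x^2\le\hat h+(14-20+1.6+2+1)x^2\le\hat h. \qedhere
\]
\end{proof}

\subsection{Testing several eigenfunctions}

Suppose that hypotheses \eqref{hyp} are given for $d$ indices, with $d$ fixed. Applying each test at level $\alpha/d$ controls the family-wise error rate uniformly over $\cP(p,M)$, by Theorem \ref{main}(i) and the union bound. This remains true if some of the eigenvalues involved are tied.

\section{Limits of what can be achieved}\label{sec3}

Assume $M\ge\sqrt p$. Then $\cP(p,M)$ contains all pairs of independent, centered, iid Gaussian samples, which we call Gaussian laws. We first show that the ADR test does not have property (i).

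\begin{proposition}
For each $\Delta\in(0,2)$ there are Gaussian laws with $D=0$ and $\tau_1^Z>\dots>\tau_{j+1}^Z>0$ along which the ADR test rejects with probability tending to one.
\end{proposition}

\begin{proof}
First let $C^X=C^Y$ be the projection onto a subspace of dimension $d=N+j$. For $\lambda\ge j/N$, the two empirical $j$th eigenlines are independent and uniformly distributed in this subspace. Thus $\E(2-\hat D(\lambda))^2=4/d$. Smaller $\lambda$ contribute at most $4(j/N)^4$ to $\hat V_{\ADR}^2$. Hence $\hat D\to2$ and $\hat V_{\ADR}\to0$ in probability. Now make the $d$ positive eigenvalues distinct, keeping $C^X=C^Y$, by a change so small that the law of the data moves by at most $1/N$ in total variation.
\end{proof}

Next, the rate $r$ in Corollary \ref{cor} is optimal for given relative gaps $\gamma_Z/t_Z$, at every threshold.

\begin{proposition}
Let $0<g_X,g_Y\le(j+1)^{-2}$ and $r^2=(mg_X^2)^{-1}+(ng_Y^2)^{-1}$. Let $\Delta\ge0$ and $\eta>0$ satisfy $\sqrt\Delta+\eta r\le\sqrt2$. There are two Gaussian laws with $\gamma_Z/t_Z=g_Z$, one with $D=\Delta$ and one with $\sqrt D=\sqrt\Delta+\eta r$, under which the rejection probabilities of any test differ by at most $(j+1)^2\eta$.
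\end{proposition}

\begin{proof}
Give $C^Z$ the nonzero eigenvalues $1+(j+1-k)\gamma_Z$, $k\le j+1$. By continuity, some $\gamma_Z\in(0,1]$ yields $\gamma_Z/t_Z=g_Z$, and then $\gamma_Z\le(j+1)^2g_Z$. Let the two operators share their first $j-1$ eigenfunctions, and let the next two differ by a rotation in a common plane, chosen so that $D=\Delta$.

By symmetry, assume $r^2\le2/(mg_X^2)$. Since $d\sqrt D/d\vartheta\ge1/\sqrt2$, a further rotation of $C^X$ by some angle $\phi\le\sqrt2\eta r$ produces the second law. The Kullback--Leibler divergence per observation is $\gamma_X^2\sin^2\phi/(2\tau^X_j\tau^X_{j+1})\le\gamma_X^2\phi^2/2$. By Pinsker's inequality, the total variation distance is at most $\sqrt m\gamma_X\phi/2\le(j+1)^2\eta$.
\end{proof}

Finally, one might hope for Theorem \ref{main} under fourth moments, which suffice for asymptotic normality of $\hat C$. A contamination argument in the tradition of \cite{BS} rules this out for every procedure.

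\begin{proposition}
Let $m=n$, and let $L'$ be any statistic with $\limsup_n\sup_{\P\in\cP(4,M)}\P(L'>D)\le\alpha$. There is a Gaussian law in the setting of \eqref{adr} at which $L'$ satisfies neither expansion of Theorem \ref{main}(iii).
\end{proposition}

\begin{proof}
Give $C^X$ the nonzero eigenvalues $j,j-1,\dots,1,\delta$, with $0<\delta<1/2$. Obtain $C^Y$ by rotating the last two eigenfunctions through $\pi/4$. Then $\zeta^2=8\delta/(1-\delta)^2$.

Independently for each $i$, with probability $1/(4n)$, replace $X_i$ by $\pm(4n)^{1/4}v^Y$ with a fair random sign. The law of the data moves by at most $1/4$ in total variation. The new covariance is
\[
\big(1-\tfrac1{4n}\big)C^X+(4n)^{-1/2}v^Y\otimes v^Y .
\]
Its trace is at least $t_X\ge1$ for large $n$, and the new fourth moment is at most $3t_X^2+1\le4t_X^2$. So the new law lies in $\cP(4,M)$.

We have $\tr(a^XC^X)=0$ and $\ip{a^Xv^Y}{v^Y}=-1/(2-2\delta)$. By Proposition \ref{pert}(b) and $\psi'\le1$, the new squared distance is at most $D-1/(4\sqrt n)$ for large $n$. Under the Gaussian law, therefore,
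\[
\liminf_n\P\big(\sqrt n(L'-D)\le-\tfrac14\big)\ge1-\alpha-\tfrac14>\tfrac14 .
\]
By \eqref{adr}, either expansion would make $\sqrt{2n}(L'-D)$ converge in law to $\zeta$ times a variable not depending on $\delta$. For small $\delta$ this is a contradiction.
\end{proof}

\section{Conclusions}\label{sec4}

Relevant differences between eigenfunctions can be tested with uniform asymptotic level under moment and dependence bounds alone. One statistic covers classical and relevant hypotheses, small and zero eigengaps, and degenerate long-run variances. It has the optimal separation rate and loses no first-order power, and the condition $p>4$ cannot be weakened to $p=4$. The main question left open is how far the constants in \eqref{qc} and \eqref{h} can be reduced.

\section{Technical details}\label{sec5}

\subsection{Proof of Proposition \ref{gauss}}

We use two known facts.
\begin{itemize}
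\item If $Q$ is a continuous convex function of a Gaussian vector, then $y\mapsto\Phi^{-1}(\P(Q\le y))$ is concave. This is a consequence of Ehrhard's inequality \cite{Ehr}; see \cite[Chapter 4]{Bog}. Its use through the convex quantile function follows \cite{Val}.
\item If $\Psi$ is bounded, continuous and convex on $[0,\infty)$ and $\xi_1,\xi_2\ge0$ have given marginal laws, then $\E\Psi(\xi_1+\xi_2)$ is largest when both are nondecreasing functions of one random variable \cite{CSS}.
\end{itemize}
Expand $B=\sum_i\sqrt{\kappa_i}\,\B_ie_i$, with orthonormal $e_i$ and independent standard Brownian motions $\B_i$. Put
\[
T=\sum_i\kappa_i,\qquad\sigma^2=\sum_i\kappa_i\ip{u}{e_i}^2,\qquad Q=\ip{u}{B(1)}+\|B(1)\|^2 .
\]
The case $T=0$ is trivial, so let $T>0$. The function $H(z)=\sigma z+T(z+2)^2$ is convex and strictly increasing on $[-2,\infty)$, and $H(-2)\le0$.

\medskip\noindent\emph{Step 1: $\P(Q>H(z))\le\omega(z)$ for all $z\ge-2$.}
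Let $g(z)$ be the $\Phi(z)$-quantile of $Q$, and let $\xi$ be standard normal. Then $g(\xi)$ has the law of $Q$, and $\P(Q>g(z))\le1-\Phi(z)\le\omega(z)$. By the first fact, $g$ is convex. Since $\omega\ge1$ on $[-2,-1/2]$, it suffices to show $g\le H$ on $[-1/2,\infty)$.

Let $z>0$, and let $g'$ be the slope of a supporting line of $g$ at $z$. For $s>0$,
\[
\log\E e^{sQ}\ge sg(z)-sg'z+\tfrac12(sg')^2\ge sg(z)-\tfrac12z^2 .
\]
On the other hand, put $v^2=\sigma^2+2T^2$. As in \cite{LM}, the bound $-\frac12\log(1-2y)\le y+y^2/(1-2y)$ gives, for $0<s<1/(2T)$,
\[
\log\E e^{sQ}=\sum_i\Big(\frac{s^2\kappa_i\ip{u}{e_i}^2}{2(1-2s\kappa_i)}-\frac12\log(1-2s\kappa_i)\Big)\le sT+\frac{s^2v^2}{2(1-2sT)} .
\]
The choice $s=z/(v+2Tz)$ yields $g(z)\le T+vz+Tz^2\le H(z)$.

For $z\le0$, consider the convex function $f(z)=g(z)-\sigma z$. It is nonnegative because $Q\ge\ip{u}{B(1)}$, and $\E f(\xi)=T$. Jensen's inequality gives
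\[
f(0)\le T,\qquad f(-\sqrt{2/\pi})\le\E[f(\xi)\mid\xi<0]\le2T .
\]
As $\sqrt{2/\pi}>1/2$, convexity gives $f(z)\le2T\le T(z+2)^2$ on $[-1/2,0]$.

\medskip\noindent\emph{Step 2: reduction to one dimension.}
The function $\Psi=\omega\circ H^{-1}$ is bounded, continuous, decreasing and convex on $[0,\infty)$. The right-hand side of the event in the proposition is independent of $Q$. It equals $q\sigma\K_0+c\sum_i\kappa_i\K_i^2$, where each of $\K_0,\K_1,\dots$ has the law of $\K$. By Step 1, Jensen's inequality and the second fact, the probability of the event is at most
\[
\E\Psi\Big(q\sigma\K_0+c\sum_i\kappa_i\K_i^2\Big)\le\sum_i\frac{\kappa_i}{T}\,\E\Psi(q\sigma\K_0+cT\K_i^2)\le\E\Psi(q\sigma\K+cT\K^2).
\]

\medskip\noindent\emph{Step 3: interpolation between the two equations in \eqref{qc}.}
Let $k_0=2/(\sqrt c-q)$. Choose the nonrandom number $\theta\in[0,1]$ with $\sigma\theta=2T(1-\theta)\sqrt c\,k_0$, and put
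\[
d=(\sqrt c-q)(\K-k_0),\qquad z=(1-\theta)q\K+\theta(\sqrt c\,\K-2)\ge-2 .
\]
Then $z=q\K+\theta d$ and $z+2=\sqrt c\,\K-(1-\theta)d$. Hence
\begin{align*}
H(z)-q\sigma\K-cT\K^2&=\sigma\theta d-T(1-\theta)d\,\big(2\sqrt c\,\K-(1-\theta)d\big)\\
&=T(1-\theta)(\sqrt c-q)(\K-k_0)^2\big((1-\theta)(\sqrt c-q)-2\sqrt c\big)\le0 .
\end{align*}
It follows that
\[
\Psi(q\sigma\K+cT\K^2)\le\omega(z)\le(1-\theta)\,\omega(q\K)+\theta\,\omega(\sqrt c\,\K-2).
\]
By \eqref{qc}, the right-hand side has mean $\alpha$. \qed

\subsection{Proof of Proposition \ref{transfer}}

Let $\beta=\min(p/2,3)>2$.

\begin{lemma}\label{mom}
Let $\xi_i$ be $(Z_i\otimes Z_i-C^Z)/t_Z$ or $\|Z_i\|^2/t_Z-1$, and let $\xi_{i,k}$ be the same function of $Z_{i,k}$. Put $\delta_k=\|\xi_0-\xi_{0,k}\|_{L^\beta}$. Then $\sum_{k\ge1}\delta_k\le2M^2$ and
\[
\Big\|\max_{l'\le l}\Big\|\sum_{i=1}^{l'}\xi_i\Big\|\,\Big\|_{L^\beta}\lesssim\sqrt l .
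\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\delta_k\le2\|Z_0\|_{L^p}\|Z_0-Z_{0,k}\|_{L^p}/t_Z$, which proves the first claim. Also $\delta_0:=\|\xi_0\|_{L^\beta}\le M^2+1$.

Let $\mathcal F_i$ be generated by the innovations up to time $i$, and put $d_{i,k}=\E[\xi_i|\mathcal F_{i-k}]-\E[\xi_i|\mathcal F_{i-k-1}]$. Then $\xi_i=\sum_{k\ge0}d_{i,k}$. For $k\ge1$ the variable $\xi_{i,k}$ is centered and independent of $\mathcal F_{i-k}$, so $\|d_{i,k}\|_{L^\beta}\le2\delta_k$ for all $k\ge0$. For fixed $k$, the $d_{i,k}$ are martingale differences. Burkholder's inequality in Hilbert space bounds the $L^\beta$-norm of their maximal partial sum by a constant times $\sqrt l\,\delta_k$. Now sum over $k$.
\end{proof}

The lemma gives $\E\|b^Z(I)\|_2^2\lesssim t_Z^2(|I|+1/N)/n_Z$. For both normalizers, $\int(|I|+1/N)\,d\mu\lesssim1$ and the total mass of $\mu$ is $\lesssim\log N$. Therefore
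\begin{equation}\label{second}
\E\|E\|_\gamma^2+\E\rho^2\lesssim r^2 .
\end{equation}

Let $\cH$ be the Hilbert space of pairs of self-adjoint Hilbert--Schmidt operators, and let $\mathcal K=\cH\oplus L^2(\mu;\cH)$. Define
\[
\Xi=\bigg(\Big(\frac{E^Z}{r\gamma_Z}\Big)_Z,\ \Big(\frac{b^Z(\cdot)}{r\gamma_Z}\Big)_Z\bigg)\in\mathcal K,\qquad 
G(\lambda)=\Big(\frac1{r\gamma_Zn_Z}\sum_{i\le n_Z\lambda}(Z_i\otimes Z_i-C^Z)\Big)_Z\in\cH .
\]
For a path $f$ in $\cH$, put $\Xi_f=(f(1),f^\circ)$. The next lemma is a Lindeberg comparison whose error does not depend on the dimension.

\begin{lemma}\label{lind}
There is a Brownian motion $B$ in $\cH$, depending on $m,n$, the law and the weights $\gamma_Z$, with $\E\|B(1)\|^2\lesssim1$ and the following properties.
\begin{itemize}
\item[(a)] For $\|u\|\le1$, the standard deviations of $\ip{u}{G(1)}$ and $\ip{u}{B(1)}$ differ by $\lesssim N^{-1/6}$.
\item[(b)] If the first three Fr\'echet derivatives of $\Theta\colon\mathcal K\to\mathbb R$ are bounded by $\Lambda$, then
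\[
|\E\Theta(\Xi)-\E\Theta(\Xi_B)|\lesssim\Lambda(\log N)^{3/2}N^{-(\beta-2)/6}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $t_Z/(r\gamma_Z\sqrt{n_Z})\le1$, each component of $G$ is a multiple, at most one, of $n_Z^{-1/2}\sum_{i\le n_Z\lambda}\xi_i$. The bound on $A-C$ and the rounding of $n_Z|I|$ give $\|\Xi-\Xi_G\|_{L^2}\lesssim(\log N)^{1/2}N^{-1/2}$.

Let $J=\lfloor N^{1/3}\rfloor$. Cut the first $J\lfloor n_Z/J\rfloor$ observations of each sample into $J$ consecutive blocks of equal length. In the observations of block $l$, replace all innovations preceding that block by independent copies, using fresh copies for each $l$. In the paired case, use the same copies for both samples. Let $W_l\in\cH$ be the contribution of the modified $l$th blocks to $G$. The $W_l$ are iid and centered, and $\|W_l\|_{L^\beta}\lesssim J^{-1/2}$ by Lemma \ref{mom}.

The replacement changes the contribution of one block by $\lesssim N^{-1/2}\sum_k\delta_k$ in $L^2$. The sum over $i\le n_Z\lambda$ has at most $2n_Z/J$ terms beyond the first $\lfloor J\lambda\rfloor$ blocks. So $S(\lambda)=\sum_{l\le J\lambda}W_l$ satisfies
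\[
\sup_\lambda\|G(\lambda)-S(\lambda)\|_{L^2}\lesssim JN^{-1/2}+J^{-1/2}\lesssim J^{-1/2}.
\]
Choose $B$ so that $B(1/J)$ has the covariance of $W_1$. Then $B(1)$ and $S(1)$ have the same covariance, which gives $\E\|B(1)\|^2\lesssim1$ and (a). The step process $S'(\lambda)=B(\lfloor J\lambda\rfloor/J)$ satisfies $\sup_\lambda\|B(\lambda)-S'(\lambda)\|_{L^2}\lesssim J^{-1/2}$. Thus passing from $\Xi$ to $\Xi_S$, and from $\Xi_B$ to $\Xi_{S'}$, changes $\E\Theta$ by $\lesssim\Lambda(\log N)^{1/2}J^{-1/2}$.

Finally, $\Xi_S=\sum_l\Pi_lW_l$, where $\Pi_ly=\big(y,\ I\mapsto(\mathbf 1\{l/J\in I\}-|I|)y\big)$ has norm $\lesssim(\log N)^{1/2}$. Replace the $W_l$ one at a time by independent Gaussian vectors with the same covariance. The Taylor terms of orders one and two have equal expectations. The remainder at an increment $y$ is at most $\Lambda\min(\|y\|^2,\|y\|^3)\le\Lambda\|y\|^\beta$. Gaussian $L^\beta$- and $L^2$-norms are equivalent, so
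\[
|\E\Theta(\Xi_S)-\E\Theta(\Xi_{S'})|\lesssim\Lambda(\log N)^{\beta/2}J^{1-\beta/2}.
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $u=(\gamma_Za^Z)_Z/|a|_\gamma$, with $u=0$ if $a=0$, and let $\theta=|a|_\gamma/(|a|_\gamma+r)<1$. For $y=(y_0,y_1)\in\mathcal K$, put
\[
\Upsilon(y)=\theta\big(\ip{u}{y_0}-q\|\ip{u}{y_1}\|_{L^2(\mu)}\big)+20(1-\theta)\big(\|y_0\|^2-c\|y_1\|^2\big).
\]
After division by $r(|a|_\gamma+r)$, the event in question reads $\Upsilon(\Xi)>\varepsilon$. Proposition \ref{gauss}, applied to the vector $\theta u/(20(1-\theta))$, gives $\P(\Upsilon(\Xi_B)>0)\le\alpha$.

Define $\Upsilon_\varepsilon$ by replacing $\|\ip{u}{y_1}\|$ with $(\|\ip{u}{y_1}\|^2+\varepsilon^4)^{1/2}$, so that $\Upsilon-q\varepsilon^2\le\Upsilon_\varepsilon\le\Upsilon$. Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Set
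\[
\Theta(y)=\chi(\Upsilon_\varepsilon(y)/\varepsilon)\,\chi(2-\varepsilon^2\|y\|^2).
\]
For large $N$,
\[
\mathbf 1\{\Upsilon(y)>\varepsilon,\ \|y\|\le1/\varepsilon\}\le\Theta(y)\le\mathbf 1\{\Upsilon(y)>0\}.
\]
On the support of $\Theta$ we have $\|y\|\le2/\varepsilon$. There the first three derivatives of $\Upsilon_\varepsilon$ are of orders at most $\varepsilon^{-1}$, $\varepsilon^{-2}$ and $\varepsilon^{-4}$. So those of $\Theta$ are $\lesssim\varepsilon^{-6}=(\log N)^{12}$. By Lemma \ref{lind}(b) and \eqref{second},
\[
\P(\Upsilon(\Xi)>\varepsilon)\le\E\Theta(\Xi)+\varepsilon^2\E\|\Xi\|^2\le\alpha+o(1),
\]
with the asserted uniformity.
\end{proof}

\subsection{Proof of Proposition \ref{pert}}

First consider one sample and drop the index $Z$. Write $E=A'-A$, $x_0=\|E\|_2/\gamma$, $\delta=\tau_j'-\tau_j$ and $P=v\otimes v$. Weyl's inequality gives $|\delta|\le\|E\|_2$ and $|\gamma'-\gamma|\le2\|E\|_2$. Also $\|R\|_\infty\le1/\gamma$.

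Choose the sign of $v'$ so that $v'=\sqrt{1-s^2}\,v+y$, where $y\perp v$ and $s=\|y\|$. Then $\|P'-P\|_\infty=s$ and $\|P'-P\|_2=\sqrt2s$. Applying $R$ to the identity $(\tau_j-A)v'=(E-\delta)v'$ gives
\[
y=R(E-\delta)v'=\sqrt{1-s^2}\,REv+R(E-\delta)y .
\]
Hence $s\le2x_0$. If $\gamma'>0$, then $s\le2\|E\|_2/\gamma'$ as well, by symmetry. Moreover, the vector $y^*=\sqrt{1-s^2}\,y-REv$ is orthogonal to $v$ and satisfies
\[
\|y^*\|\le s^2x_0+2sx_0\le6x_0^2 .
\]
We write $s_Z$ and $x_Z$ for $s$ and $x_0$ in sample $Z$, so that $x^2=x_X^2+x_Y^2$.

(a) The gap bound was shown above. The angle between lines is a metric, so $|\vartheta'-\vartheta|\le\frac\pi2(s_X+s_Y)\le\pi\sqrt2\,x\le5x$. The function $w=\frac12\sin2\vartheta$ is $1$-Lipschitz in $\vartheta$. Since $R^Xv^Y\perp v^X$, we have $\|a^X\|_2=\sqrt2\cos\vartheta\,\|R^Xv^Y\|\le\sqrt2\,w/\gamma_X$, and similarly for $Y$.

(b) For any unit vector $e$,
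\[
\ip{v'}{e}^2-\ip{v}{e}^2-2\ip{v}{e}\ip{REv}{e}=\big(\ip{y}{e}^2-s^2\ip{v}{e}^2\big)+2\ip{v}{e}\ip{y^*}{e}.
\]
The first term on the right is at most $s^2\le4x_0^2$ in modulus. The second is at most $\|y^*\|\le6x_0^2$ in modulus, because $y^*\perp v$. Since $F=1-\tr(P^XP^Y)$,
\[
F'-F=-\tr\big((P'^X-P^X)P^Y\big)-\tr\big(P^X(P'^Y-P^Y)\big)-\tr\big((P'^X-P^X)(P'^Y-P^Y)\big).
\]
Take $e=v^Y$ for the first sample and $e=v^X$ for the second. The first two terms then sum to $\ip{a}{A'-A}$ up to an error of at most $10x^2$. The third is at most $2s_Xs_Y\le4x^2$ in modulus.

(c) For one sample, $(\tau_j-A)R=1-P$ and $R'(\tau_j'-A')=1-P'$. Therefore
\[
R'-R=R'(E-\delta)R+R'P-P'R .
\]
The three terms have operator norms at most $2x_0/\gamma'$, $s/\gamma'$ and $s/\gamma$. Each of these is at most $2x_0/\gamma'$, so $\|R'-R\|_\infty\le6x_0/\gamma'$.

Now $a^X=-(R^XP^YP^X+P^XP^YR^X)$, with $\|P^YP^X\|_2\le1$ and $\|P'^YP'^X-P^YP^X\|_2\le s_X+s_Y$. Thus
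\[
\gamma_X'\|a'^X-a^X\|_2\le2(6x_X+s_X+s_Y)\le16x_X+4x_Y .
\]
Together with the symmetric bound for $Y$, this gives $|a'-a|_{\gamma'}\le20x$. \qed

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}

We may assume that the population gaps are positive. Take $A=C$ and $x=\|\hat C-C\|_\gamma$.

(ii) Let $K_1\ge1$. By \eqref{second} and Markov's inequality, outside an event of probability $\lesssim1/K_1$ we have $x\le K_1r$, $\rho\le K_1r$ and $\hat t_Z\le K_1t_Z$ for both $Z$. It suffices to show that then $|\sqrt L-\sqrt D|+|\sqrt U-\sqrt D|\lesssim K_1r$.

This is trivial if $K_1r>1/4$. Otherwise $\hat\gamma_Z\ge\gamma_Z/2$, so $\hat\rho$ and $\hat r$ are at most $2K_1r$. Since $V(\hat a)\le2\hat w\hat\rho$, we obtain
\[
\hat h\lesssim K_1r(\hat w+K_1r).
\]
Let $\vartheta^*\in[0,\pi/2]$ be the angle corresponding to $L$ or $U$, and put $d=|\vartheta^*-\hat\vartheta|$. We have $\sin(\vartheta^*+\hat\vartheta)\ge\sin d$, and also $\sin(\vartheta^*+\hat\vartheta)\ge\hat w(\sin\vartheta^*+\cos\vartheta^*)\ge\hat w$. Hence
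\[
\hat h\ge|\sin^2\vartheta^*-\sin^2\hat\vartheta|=\sin d\,\sin(\vartheta^*+\hat\vartheta)\ge\sin d\,\max(\sin d,\hat w).
\]
The two bounds on $\hat h$ imply $d\lesssim K_1r$. Finally, $|\hat\vartheta-\vartheta|\le5K_1r$, and $2\sin(\vartheta/2)$ is $1$-Lipschitz in $\vartheta$.

(iii) Now $r=O(N^{-1/2})$, and $x$, $\hat\rho$ and $\hat r$ are $O_\P(N^{-1/2})$. Proposition \ref{pert}(c) gives $\hat h=qV(a)+o_\P(N^{-1/2})$. Since $0<F<1$ and $\psi'(D)>0$,
\begin{equation}\label{Lexp}
L=\hat D-qV(a)/\psi'(D)+o_\P(N^{-1/2}).
\end{equation}

In case (S), let $\hat C^Z(\lambda)=(n_Z\lambda)^{-1}\sum_{i\le n_Z\lambda}Z_i\otimes Z_i$. Its eigenfunctions are those defining $\hat D(\lambda)$. Lemma \ref{mom} gives $\sup_\lambda\lambda\|\hat C(\lambda)-C\|_\gamma=O_\P(N^{-1/2})$. As $\psi$ is quadratic, Proposition \ref{pert}(a) and (b) yield
\[
\psi'(D)\lambda^2(\hat D(\lambda)-D)=\lambda^2\ip{a}{\hat C(\lambda)-C}+O_\P(1/N),
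\]
uniformly in $\lambda$. Subtracting $\lambda^2$ times the same relation at $\lambda=1$ gives
\[
\psi'(D)\lambda^2(\hat D(\lambda)-\hat D)=\lambda\ip{a}{b((0,\lambda])}+O_\P(1/N).
\]
Taking $L^2(\nu)$-norms shows that $\psi'(D)\hat V_{\ADR}=V(a)+O_\P(1/N)$. The claim follows from \eqref{Lexp}.

In case (B), note that $a\ne0$. Take $u$ as in the proof of Proposition \ref{transfer}, and let $\sigma_B\lesssim1$ be the standard deviation of $\ip{u}{B(1)}$. The function
\[
\Theta(y)=1-\exp\big\{-\big(\|\ip{u}{y_1}\|^2_{L^2(\mu)}-\sigma_B^2\big)^2\big\}
\]
has uniformly bounded derivatives up to order three. Since $\K\to1$ in probability,
\[
\E\Theta(\Xi_B)=1-\E\exp\{-\sigma_B^4(\K^2-1)^2\}\to0 .
\]
By Lemma \ref{lind}(b), $\E\Theta(\Xi)\to0$, so $V(a)/(r|a|_\gamma)-\sigma_B\to0$ in probability. Lemma \ref{lind}(a) then gives $V(a)=\psi'(D)\sigma_{m,n}+o_\P(N^{-1/2})$. The claim follows from \eqref{Lexp} and $q\to u_{1-\alpha}$. \qed

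\begin{thebibliography}{99}\small
\bibitem{ADR} A. Aue, H. Dette and G. Rice (2019). Two-sample tests for relevant differences in the eigenfunctions of covariance operators. arXiv:1909.06098.
\bibitem{BS} R. R. Bahadur and L. J. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.
\bibitem{BN} X. Bei and M. Navjeevan (2026). Inference under first-order degeneracy. arXiv:2602.07377.
\bibitem{Bog} V. I. Bogachev (1998). \emph{Gaussian Measures}. American Mathematical Society.
\bibitem{CH} L. Cai and Q. Hu (2025). Unified theory of testing relevant hypotheses in functional time series. arXiv:2508.18624.
\bibitem{CSS} S. Cambanis, G. Simons and W. Stout (1976). Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete} 36, 285--294.
\bibitem{DKV} H. Dette, K. Kokot and S. Volgushev (2020). Testing relevant hypotheses in functional time series via self-normalization. \emph{J. R. Stat. Soc. B} 82, 629--660.
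\bibitem{DK} H. Dette and T. Kutta (2021). Detecting structural breaks in eigensystems of functional time series. \emph{Electron. J. Stat.} 15, 944--983.
\bibitem{Ehr} A. Ehrhard (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.
\bibitem{HK} S. H\"ormann and P. Kokoszka (2010). Weakly dependent functional data. \emph{Ann. Statist.} 38, 1845--1884.
\bibitem{IM} R. Ibragimov and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28, 453--468.
\bibitem{KR} I. Kim and A. Ramdas (2024). Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli} 30, 683--711.
\bibitem{LM} B. Laurent and P. Massart (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.
\bibitem{PRV} D. Paindaveine, J. Remy and T. Verdebout (2020). Testing for principal component directions under weak identifiability. \emph{Ann. Statist.} 48, 324--345.
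\bibitem{Shao} X. Shao (2010). A self-normalized approach to confidence interval construction in time series. \emph{J. R. Stat. Soc. B} 72, 343--366.
\bibitem{SF} I. Silin and J. Fan (2020). Hypothesis testing for eigenspaces of covariance matrix. arXiv:2002.09810.
\bibitem{Val} P. Valettas (2017). On the tightness of Gaussian concentration for convex functions. arXiv:1706.09446.
\bibitem{vDD} A. van Delft and H. Dette (2020). Pivotal tests for relevant differences in the second order dynamics of functional time series. arXiv:2004.04724.
\bibitem{ZS} X. Zhang and X. Shao (2015). Two sample inference for the second-order property of temporally dependent functional data. \emph{Bernoulli} 21, 909--929.
\bibitem{ZS26} Y. Zhang and X. Shao (2026). Hypothesis testing for a functional parameter via self-normalization. arXiv:2606.00887.
\end{thebibliography}

\end{document}
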